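\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{{}^0\!M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\symm}{symm}

\title{A short proof of the product formula for small $K$ types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\tau$ a small $K$ type. For simply connected split simple $G$ not of type $C_n$, Lee factored the determinant of the $P^{\xi}$ matrix over the rank one subgroups. We give a short proof that has no cases and holds for every $G$. It includes Kostant's formula for the trivial $K$ type and does not use it. The degree of the determinant is found from equivariant polynomial maps $\fp\to\Hom(V_\xi,V_\tau)$. We also rederive Lee's classification of small $K$ types and his results on cyclicity and irreducibility.
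\end{abstract}

\section{Introduction}

Kostant's study [Kos] of the spherical principal series rests on a determinant. To each $K$ type $\gamma$ he attaches a matrix $P^\gamma$ of polynomials, which is invertible exactly when the spherical vector generates the whole $\gamma$ isotypic component. He then factors $\det P^\gamma$ over the subgroups of real rank one. Lee [Lee] extended this to genuine principal series of split groups, with a small $K$ type in place of the trivial one. Our purpose is to give a short proof of Lee's product formula.

Let $G=NAK$ be a connected semisimple Lie group with finite center and Cartan involution $\theta$. Let $\M=Z_K(A)$ and $P=\M AN$. German letters denote complexified Lie algebras, with a subscript $\R$ for the real forms, and $\fg=\fk\oplus\fp$ is the Cartan decomposition. Let $\Phi$ be the set of indivisible restricted roots, $W$ the Weyl group, $h_\alpha$ the coroot of $\alpha$, and $s_\alpha$ the reflection. A $K$ type $(\tau,V_\tau)$ is \emph{small} [RRG II, 11.3.1] if $\sigma=\tau|_{\M}$ is irreducible. We write $I_{P,\sigma,\nu}$ for the $K$ finite principal series, normalized to be unitary for $\mathrm{Re}\,\nu=0$.

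We number the theorems as in [Lee]. The first lists the small $K$ types of split groups. For split $G$, choose real root vectors with $[e_\alpha,-\theta e_\alpha]=h_\alpha$ and put $t_\alpha=i(e_\alpha+\theta e_\alpha)$. The group $\M$ acts on $t_\alpha$ by signs. Hence $t_\alpha^2$ acts on a small $K$ type by a scalar $r_\alpha^2$, with $r_\alpha\ge0$, and $r_\alpha$ is constant on $W$ orbits. Below, $s$ is a spin or half spin representation and $p_j$ is the projection onto the $j$th factor of $K$. In simply laced types all roots count as long.

\medskip
\noindent\textbf{Theorem 1.} Let $G$ be split and simple. In type $C_n$ $(n\ge1)$, the small $K$ types are the characters of $K$. In the other types, take $G$ simply connected. Then the nontrivial small $K$ types are the following. They are genuine, and $r_\alpha=\frac12$ for long $\alpha$.
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
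Type & $K$ & $\tau$ & $r_\alpha$, $\alpha$ short\\ \hline
$A_n$ $(n\ge2)$ & $Spin(n+1)$ & $s$ & \\ \hline
$B_n$ $(n\ge3)$ & $Spin(n+1)\times Spin(n)$ & $s\circ p_1$ ($n$ odd); $s\circ p_2$ & $1$; $0$\\ \hline
$D_n$ $(n\ge3)$ & $Spin(n)\times Spin(n)$ & $s\circ p_1$; $s\circ p_2$ & \\ \hline
$E_6$ & $Sp(4)$ & $\C^8$ & \\ \hline
$E_7$ & $SU(8)$ & $\C^8$; $(\C^8)^*$ & \\ \hline
$E_8$ & $Spin(16)$ & $\C^{16}$ & \\ \hline
$F_4$ & $Sp(3)\times SU(2)$ & $\C^2\circ p_2$ & $0$\\ \hline
$G_2$ & $SU(2)_{\rm short}\times SU(2)_{\rm long}$ & $\C^2\circ p_1$; $\C^2\circ p_2$ & $\frac12$; $\frac32$\\ \hline
\end{tabular}
\end{center}
\medskip

The main theorem is the product formula, whose proof does not use Theorem 1. Fix a small $K$ type $\tau$ and any $K$ type $\xi$. Let $p_\xi$ be the determinant of the $P^\xi$ matrix (Definition \ref{def}). For $\alpha\in\Phi$, let $p_\alpha$ be the same determinant for the rank one subgroup $G_\alpha$ and the restriction of $\xi$ to $K_\alpha=K\cap G_\alpha$. It is the product of the rank one determinants of the irreducible summands of that restriction.

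\medskip
\noindent\textbf{Theorem 2.} For every connected semisimple $G$ with finite center and every small $K$ type $\tau$, there is a constant $c\neq0$ with
\[ p_\xi(\nu)=c\prod_{\alpha\in\Phi^+}p_\alpha(\nu). \]

Lee's Theorem 2 is the case where $G$ is simply connected, split, simple and not of type $C_n$. Remark \ref{rem} matches the conventions.

As in [Kos] and [Lee], we show that the right side divides the left and then compare degrees. The degree is the long part of [Lee]. There $\xi$ is compared with every spherical $K$ type $\gamma$ such that $\xi\subset\gamma\otimes\tau$, and Kostant's degree formula [Kos, 2.3.12 and 2.3.14] is applied to each $\gamma$. The comparison needs the classification, an induction through spin and pin groups, and separate arguments for $B_n$, $F_4$ and $G_2$.

We instead keep $E=\Hom(V_\xi,V_\tau)$ as a single $K$ module. The leading term $D$ of $p_\xi$ divides the determinant of any family of $\dim E^{\M}$ equivariant polynomial maps $\fp\to E$, restricted to $\fa$. One choice of maps bounds the order of $D$ along each wall, and another shows that $D$ has no other zeros. This replaces both the comparison and Kostant's degree formula. Divisibility starts from Kostant's projection for a simple root, and we finish it by observing that the quotient of the two sides is $W$ invariant.

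For the consequences, put $Y^{\tau,\nu}=U(\fg)\otimes_{U(\fk)U(\fg)^K}V_\tau$, where $U(\fg)^K$ acts on $V_\tau$ as it does in $I_{P,\sigma,\nu}$.

\medskip
\noindent\textbf{Theorem 3.} Let $G$ be split and let $\tau$ be small.
\begin{enumerate}
\item Each irreducible $(\fg,K)$ module containing $\tau$ is the unique irreducible quotient of some $Y^{\tau,\nu}$ with $\mathrm{Re}\,\nu$ dominant.
\item The $K$ type $\tau$ is cyclic in $I_{P,\sigma,\nu}$ if and only if
\[ \nu(h_\alpha)+2j+1\pm r_\alpha\ne0 \]
for all $\alpha\in\Phi^+$, all integers $j\ge0$ and both signs. In that case $Y^{\tau,\nu}\cong I_{P,\sigma,\nu}$. If $\mathrm{Re}\,\nu=0$, the same condition is equivalent to the irreducibility of $I_{P,\sigma,\nu}$.
\end{enumerate}

Inserting the values of $r_\alpha$ from the table gives Theorems 3, 6.4 and 6.5 of [Lee]. In the summary, $\mathrm{Re}\,\nu$ is dominant and $\alpha$ is some short positive root.

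\medskip
\noindent\textbf{Summary}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
$\tau$ & Not cyclic when & Unitary and reducible when\\ \hline
$B_n$, $s\circ p_1$ & $\nu(h_\alpha)=0$ & $\mathrm{Re}\,\nu=0$ and $\nu(h_\alpha)=0$\\ \hline
$G_2$, $\C^2\circ p_2$ & $\nu(h_\alpha)=\frac12$ & never\\ \hline
All others in the table & never & never\\ \hline
\end{tabular}
\end{center}
\medskip

The closest earlier works are [Kos] and [Lee]. One dimensional $K$ types are treated in [Zhu]. The study of covariants through their restriction to a Cartan subspace and their behavior in codimension one is well established; see [Br], [Pan] and [KNV], and [Oda] for symmetric spaces. Our degree argument is an elementary instance of that method. In [OS], small $K$ types are classified for all simple groups, and $r_\alpha^2$ appears there, up to normalization, as the function $\kappa^\pi$. Representations with $t_\alpha^2=\frac14$ are studied in [HKL], and the corresponding representations of $\M$ in [ABPTV]. The rank one computation in 6.1 is that of [JW] and [Lee].

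The article is arranged as follows. Section 2 proves Theorem 1 and is not used afterwards. Section 3 defines $P^\xi$ and finds its leading term. Section 4 treats the rank one subgroups, and section 5 proves Theorem 2. Section 6 makes the formula explicit for split groups and proves Theorem 3.

\section{Classification of Small $K$ types}

In this section $G$ is split and simple. In type $C_n$, the group $\M$ covers the diagonal sign matrices in $U(n)$, so it lies in a maximal torus of $K$. Thus small means one dimensional.

In the other types, let $G$ be simply connected. Then $K$ is semisimple, and $G$ covers a real form of the simply connected complex group with kernel $Z$ of order two. The quotient $\M/Z$ consists of the elements $\exp(\pi ih)$ with $h$ in the coroot lattice, so $\M$ is a $2$-group. The element $m_\alpha=\exp(\pi it_\alpha)$ lies over $\exp(\pi ih_\alpha)$. The coroots of the long roots generate the coroot lattice, so $\M$ is generated by $Z$ and the $m_\alpha$ with $\alpha$ long. Let $\fk_{\rm long}$ be the subalgebra spanned by the corresponding $t_\alpha$.

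\begin{lemma}\label{small}
A nontrivial $K$ type $\tau$ is small if and only if $\tau(t_\alpha)^2=\frac14$ for long $\alpha$ and $\fk_{\rm long}$ acts irreducibly. Such a $\tau$ is genuine.
\end{lemma}

\begin{proof}
A long root $\alpha$ lies in a subsystem $A_2$ of long roots. So $2t_\alpha$ is a coroot of a subalgebra $\mathfrak{so}(3)\subset\fk$. If $\tau$ is small, the only eigenvalues of $t_\alpha$ are $\pm r_\alpha$, which forces $r_\alpha\in\{0,\frac12\}$. If $r_\alpha=0$, then $\M$ acts by scalars, so $\tau$ is one dimensional and hence trivial.

When $\tau(t_\alpha)^2=\frac14$ we have $\tau(m_\alpha)=2i\tau(t_\alpha)$. Then $\M$ and $\fk_{\rm long}$ have the same invariant subspaces, and $m_\alpha^2\in Z$ acts by $-1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix a long root $\alpha$. Choose a Cartan subalgebra of $\fk$ containing $t_\alpha$, and an ordering for which $t_\alpha$ is dominant. The eigenvalues of $t_\alpha$ on a $K$ type of highest weight $\lambda$ are symmetric about $0$ and differ by integers. So $t_\alpha^2=\frac14$ on it exactly when $\lambda(t_\alpha)=\frac12$.

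Since $t_\alpha$ is conjugate to $h_\alpha$, its largest eigenvalue on $\fg$ is $2$. The eigenspace is spanned by $X=h_\alpha-i(e_\alpha-\theta e_\alpha)\in\fp$. Therefore $X$ is a highest weight vector of the irreducible $\fk$ module $\fp$, say of weight $\beta$. Its complex conjugate has weight $-\beta$, and $[X,\overline X]=4t_\alpha$. Hence $\lambda(t_\alpha)=2(\lambda,\beta)/(\beta,\beta)$. The well known isotropy representations give the following, in the usual coordinates.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Type & $\beta$ & $\lambda(t_\alpha)$\\ \hline
$A_n$ & $2\epsilon_1$ & $\lambda_1$\\ \hline
$B_n$, $D_n$ & $\epsilon_1+\epsilon_1'$ & $\lambda_1+\lambda_1'$\\ \hline
$E_6$, $F_4$ & $\epsilon_1+\dots+\epsilon_4$ & $\frac12(\lambda_1+\dots+\lambda_4)$\\ \hline
$E_7$ & $\epsilon_1+\dots+\epsilon_4$ & $\frac12(\lambda_1+\dots+\lambda_4-\lambda_5-\dots-\lambda_8)$\\ \hline
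$E_8$ & $\frac12(\epsilon_1+\dots+\epsilon_8)$ & $\frac12(\lambda_1+\dots+\lambda_8)$\\ \hline
$G_2$ & $3\varpi+\varpi'$ & $\frac12(a+b)$ for $\lambda=a\varpi+b\varpi'$\\ \hline
\end{tabular}
\end{center}
The solutions of $\lambda(t_\alpha)=\frac12$ are the $K$ types in Theorem 1, together with $s\circ p_1$ for $B_n$ with $n$ even and $\C^6$ for $F_4$.

Now apply Lemma \ref{small}. In simply laced types $\fk_{\rm long}=\fk$. In type $B_n$ we have $\fk_{\rm long}=\mathfrak{so}(n)\oplus\mathfrak{so}(n)$. It acts irreducibly on $s\circ p_2$, and on $s\circ p_1$ exactly when $n$ is odd. The two dimensional $K$ types of $F_4$ and $G_2$ are already irreducible under the $\mathfrak{so}(3)$ used above. Finally $\C^6$ is not small, since $6$ does not divide the order of $\M$.

It remains to find $r=r_\alpha$ for short $\alpha$. Give the long roots squared length $2$. The $t_\alpha$, $\alpha\in\Phi^+$, form an orthogonal basis of $\fk$ with $(t_\alpha,t_\alpha)=4/(\alpha,\alpha)$. So the Casimir element of $\fk$ acts on $V_\tau$ by $\frac14\sum_{\alpha>0}(\alpha,\alpha)r_\alpha^2$. We compare this with its value computed from $\lambda$. For a spin representation of the factor $Spin(m)$ in type $B_n$, the equation is $\frac18m(m-1)=\frac18n(n-1)+\frac14nr^2$. For $F_4$ it is $\frac32=\frac32+3r^2$. For $G_2$, the quantity $\frac38+\frac12r^2$ equals $\frac12$ for $p_1$ and $\frac32$ for $p_2$. These give the last column of the table.
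\end{proof}

\section{$P^\xi$ Matrix}

From here on $G$ is any connected semisimple group with finite center, and $\tau$ is small. We use the Killing form to identify $\fa^*$ with $\fa$, and $S(\fp)$ with the polynomial functions on $\fp$. Let $\cJ=S(\fp)^K$, and let $\cH$ be the graded space of harmonics, that is, of polynomials annihilated by the invariant constant coefficient operators without constant term. Besides standard structure theory, the proof of Theorem 2 uses two classical results.
\begin{itemize}
\item (Chevalley) Restriction is an isomorphism $\cJ\to S(\fa)^W$.
\item (Kostant--Rallis [KR]; see also [Oda, Proposition 2.1].) Multiplication is an isomorphism $\cJ\otimes\cH\to S(\fp)$, and $\dim(\cH\otimes E)^K=\dim E^{\M}$ for every finite dimensional $K$ module $E$.
\end{itemize}
The second is already needed to know that $P^\xi$ is a square matrix.

Let $Y=U(\fg)\otimes_{U(\fk)}V_\tau$. By the Poincar\'e--Birkhoff--Witt theorem (PBW), $Y=U(\fn)\otimes U(\fa)\otimes V_\tau$. So for each $\nu\in\fa^*$ there is a unique linear map $R_\nu:Y\to V_\tau$ with
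\[ R_\nu(1\otimes v)=v,\qquad R_\nu(\fn Y)=0,\qquad R_\nu(Hy)=(\nu+\rho)(H)R_\nu(y)\quad(H\in\fa). \]
Here $\rho$ is half the sum of the weights of $\fa$ on $\fn$. The map $R_\nu$ commutes with $\M$. Concretely, $V_\tau$ embeds in $I_{P,\sigma,\nu}$ by $f_v(nak)=a^{\nu+\rho}\tau(k)v$, and $R_\nu(u\otimes v)=(uf_v)(e)$.

Fix a $K$ type $\xi$, and put
\[ E=\Hom(V_\xi,V_\tau),\qquad n=\dim E^{\M}. \]
A \emph{covariant} is an element $F$ of $(S(\fp)\otimes E)^K$. It is a polynomial map $\fp\to E$ with $F(kx)=kF(x)$, and it carries $\fa$ into $E^{\M}$. It is also a $K$ map $V_\xi\to S(\fp)\otimes V_\tau$. Composing with $\symm\otimes1$, where $\symm$ is symmetrization, gives a $K$ map $\hat F:V_\xi\to Y$.

\begin{defn}\label{def}
$P^\xi(\nu)$ is the linear map
\[ (\cH\otimes E)^K\longrightarrow E^{\M},\qquad F\longmapsto R_\nu\hat F. \]
Its determinant, in bases independent of $\nu$, is $p_\xi(\nu)$.

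For $\alpha\in\Phi$, let $G_\alpha$ be the centralizer of $\ker\alpha\subset\fa$. Let $\fn_\alpha$ be the sum of the root spaces of $\alpha$ and $2\alpha$. The same construction for $G_\alpha$, $\fn_\alpha$ and the restrictions of $\tau$ and $\xi$ to $K_\alpha$ defines $\rho_\alpha$, $\cH_\alpha$, $Y_\alpha$, $R^\alpha_\nu$ and $p_\alpha(\nu)$.
\end{defn}

\begin{remark}\label{rem}
By Schur's lemma, $\Hom_{\M}(V_\tau,V_\xi)$ is dual to $E^{\M}$. So the matrix of $P^\xi$ is that of [Lee, Definition 3.1], up to transposition and the $\rho$ shift. The determinant $p_\alpha$ is the product of the determinants for the irreducible summands of $V_\xi|_{K_\alpha}$, and summands not containing $\sigma$ contribute $1$. Lee states the formula without the $\rho$ shift. His $p_\xi(\nu)$ and $p_\alpha(\nu)$ are our $p_\xi(\nu-\rho)$ and $p_\alpha(\nu-\rho_\alpha)$. His translated factor $p_{(\alpha)}(\nu)$ is therefore our $p_\alpha(\nu-\rho)$, and his formula is Theorem 2 evaluated at $\nu-\rho$.
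\end{remark}

For covariants $\Psi_1,\dots,\Psi_n$, let $[\Psi_1,\dots,\Psi_n]$ be the function $\det(\Psi_1(x),\dots,\Psi_n(x))$ on $\fa$, computed in a fixed basis of $E^{\M}$. Choose a homogeneous basis $F_1,\dots,F_n$ of $(\cH\otimes E)^K$ and put
\[ D=[F_1,\dots,F_n]. \]
Every covariant is a combination of the $F_i$ with coefficients in $\cJ$. Hence
\begin{equation}\label{div}
D\ \text{ divides }\ [\Psi_1,\dots,\Psi_n]\ \text{ for all covariants }\Psi_1,\dots,\Psi_n.
\end{equation}

\begin{lemma}\label{lead}
If $D\neq0$, then $D$ is the top degree term of $p_\xi$. The same holds for $G_\alpha$.
\end{lemma}

\begin{proof}
Write $X\in\fp$ as $X_\fn+X_\fa+X_\fk$. Since $\fn$ and $\fk$ are orthogonal to $\fa$, we have $\nu(X_\fa)=(X,\nu)$. Expand a product of $d$ elements of $\fp$ in this way and reorder it by PBW. For $f\in S^d(\fp)$ this gives
\[ R_\nu(\symm(f)\otimes v)=f(\nu)v+(\text{terms of degree}<d\text{ in }\nu). \]
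Apply this to each $F_i$ and take the determinant.
\end{proof}

\section{Structural Results}

Fix $\alpha\in\Phi$. In 4.1 we describe $\cH_\alpha$ and $p_\alpha$. In 4.2 we show that the harmonics generate $Y_\alpha$ over central elements.

\subsection{}
Write $\fg_\alpha=\fk_\alpha\oplus\fp_\alpha$, and let $\fq_\alpha$ be the orthogonal complement of $\ker\alpha$ in $\fp_\alpha$. We recall two standard facts (see [Kn, Chapters VI and VII]).
\begin{itemize}
\item If $x\in\fa_\R$ is annihilated by $\pm\alpha$ and by no other element of $\Phi$, its centralizers in $K$ and $\fp$ are $K_\alpha$ and $\fp_\alpha$.
\item $K_\alpha$ acts transitively on the sphere through $h_\alpha$ in $\fq_{\alpha,\R}$, with stabilizer $\M$.
\end{itemize}
So $\cH_\alpha$ is the space of ordinary harmonic polynomials on $\fq_\alpha$, viewed as functions on $\fp_\alpha$ that are constant along $\ker\alpha$. Restriction to the sphere identifies it with the $K_\alpha$ finite functions on $K_\alpha/\M$. By Frobenius reciprocity, evaluation at $h_\alpha$ is an isomorphism $(\cH_\alpha\otimes E)^{K_\alpha}\to E^{\M}$.

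Let $F^\alpha_1,\dots,F^\alpha_n$ be a homogeneous basis of $(\cH_\alpha\otimes E)^{K_\alpha}$, and let $d_\alpha$ be the sum of their degrees. The projection of $x\in\fa$ to $\fq_\alpha$ is $\frac12\alpha(x)h_\alpha$. Therefore
\begin{equation}\label{rk1}
[F^\alpha_1,\dots,F^\alpha_n]=c_\alpha\,\alpha^{d_\alpha},\qquad c_\alpha\ne0.
\end{equation}

\begin{lemma}\label{palpha}
$p_\alpha(\nu)$ is a polynomial of degree $d_\alpha$ in $\nu(h_\alpha)$. If these polynomials are scaled to be monic, then $p_{w\alpha}(w\nu)=p_\alpha(\nu)$ for $w\in W$.
\end{lemma}

\begin{proof}
The space $\fq_\alpha$ lies in the ideal $\fn_\alpha\oplus\C h_\alpha\oplus\fk_\alpha$ of $\fg_\alpha$. So $R^\alpha_\nu\hat F^\alpha_j$ depends only on $\nu(h_\alpha)$. The degree follows from \eqref{rk1} and Lemma \ref{lead}. A representative of $w$ in $K$ acts on $\fg$, $V_\tau$ and $V_\xi$, and it carries the whole construction for $(\alpha,\nu)$ to that for $(w\alpha,w\nu)$.
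\end{proof}

\subsection{}
The next lemma is the only step in the proof of Theorem 2 that needs $\tau$ to be small.

\begin{lemma}\label{gen}
For every $K_\alpha$ map $\epsilon:V_\xi\to Y_\alpha$ there are $s_\alpha$ invariant polynomials $b_j$ on $\fa^*$ with
\[ R^\alpha_\nu\,\epsilon=\sum_{j=1}^n b_j(\nu)\,R^\alpha_\nu\hat F^\alpha_j. \]
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset U(\fg_\alpha)$ be generated by $\ker\alpha$ and the Casimir element $\Omega$ of $\fg_\alpha$, formed with the Killing form of $\fg$. It commutes with $K_\alpha$. The graded module associated with $Y_\alpha$ is $S(\fp_\alpha)\otimes V_\tau$, and $\Omega$ acts on it as multiplication by the quadratic form $\omega$ of $\fp_\alpha$. Since $S(\fp_\alpha)=S(\ker\alpha)[\omega]\,\cH_\alpha$, induction on the degree shows that the $K_\alpha$ map
\[ \mathcal Z\otimes\cH_\alpha\otimes V_\tau\to Y_\alpha,\qquad z\otimes f\otimes v\mapsto z\symm(f)\otimes v \]
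is onto. By complete reducibility, $\epsilon=\sum_jz_j\hat F^\alpha_j$ with $z_j\in\mathcal Z$.

For $H\in\ker\alpha$ we have $R^\alpha_\nu H=\nu(H)R^\alpha_\nu$. The usual expansion of $\Omega$ modulo $\fn_\alpha U(\fg_\alpha)$ gives
\[ R^\alpha_\nu\,\Omega=\bigl((\nu,\nu)-(\rho_\alpha,\rho_\alpha)+\tau(\Omega_{\M})\bigr)R^\alpha_\nu, \]
where $\Omega_{\M}$ is the Casimir element of $\M$. It acts on $V_\tau$ by a scalar because $\sigma$ is irreducible. Hence $R^\alpha_\nu z_j=b_j(\nu)R^\alpha_\nu$ with $b_j$ an $s_\alpha$ invariant polynomial.
\end{proof}

\section{Product Formula for $p_\xi$}

Put $q=\prod_{\alpha\in\Phi^+}p_\alpha$. In 5.1 we bound the degree of $p_\xi$, in 5.2 we show that $q$ divides $p_\xi$, and in 5.3 we conclude.

\subsection{}
We apply \eqref{div} twice.

\begin{lemma}\label{wall}
For $\alpha\in\Phi^+$, the polynomial $D$ is not divisible by $\alpha^{d_\alpha+1}$. In particular $D\ne0$.
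\end{lemma}

\begin{proof}
Choose $x\in\fa_\R$ annihilated by $\alpha$ and by no other element of $\Phi^+$. The orbit $Kx\subset\fp_\R$ has stabilizer $K_\alpha$ and normal space $[\fk_\R,x]^\perp=\fp_{\alpha,\R}$ at $x$. By the tubular neighborhood theorem, the formula
\[ \Psi_j(ky)=kF^\alpha_j(y)\qquad(k\in K,\ y\in\fp_{\alpha,\R}\text{ near }x) \]
defines a smooth equivariant map on a neighborhood of $Kx$. After multiplying by an invariant cutoff function equal to $1$ near $Kx$, we may regard $\Psi_j$ as defined on $\fp_\R$. By \eqref{rk1},
\begin{equation}\label{der}
\bigl(\partial_{h_\alpha}^{\,d_\alpha}[\Psi_1,\dots,\Psi_n]\bigr)(x)\neq0.
\end{equation}

By the Weierstrass theorem, each $\Psi_j$ is a limit of polynomial maps in the $C^{d_\alpha}$ norm on a ball about $0$ with $x$ in its interior. Averaging over $K$ makes these polynomials equivariant and preserves the convergence. So \eqref{der} also holds for some polynomial covariants. Their determinant is not divisible by $\alpha^{d_\alpha+1}$, since $\alpha(x)=0$. By \eqref{div}, neither is $D$.
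\end{proof}

\begin{lemma}\label{reg}
If no root vanishes at $x\in\fa$, then $D(x)\ne0$.
\end{lemma}

\begin{proof}
Choose $y\in\fa$ with $D(y)\ne0$. We construct an equivariant polynomial map $\pi:\fp\to\fp$ with $\pi(x)=y$.

An element of $W$ fixing $x$ fixes its real and imaginary parts, and hence a regular point of $\fa_\R$. So the points $wx$ are distinct. Take a polynomial $g$ on $\fa$ whose gradient is $y$ at $x$ and $0$ at the other points $wx$. Then $\sum_{w\in W}g\circ w$ is $W$ invariant and has gradient $y$ at $x$. Extend it to $f\in\cJ$ by Chevalley's theorem, and let $\pi$ be the gradient of $f$ on $\fp$. By invariance, $\pi(x)$ is orthogonal to $[\fk,x]$, which is the orthogonal complement of $\fa$ in $\fp$. Thus $\pi(x)$ lies in $\fa$ and equals $y$.

The maps $F_i\circ\pi$ are covariants, and $[F_1\circ\pi,\dots,F_n\circ\pi](x)=D(y)\ne0$. Now apply \eqref{div}.
\end{proof}

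\begin{theorem}\label{deg}
$p_\xi\ne0$ and $\deg p_\xi\le\deg q$.
\end{theorem}

\begin{proof}
By Lemma \ref{reg} and the Nullstellensatz, $D$ is a nonzero constant times $\prod_{\alpha\in\Phi^+}\alpha^{k_\alpha}$. By Lemma \ref{wall}, $k_\alpha\le d_\alpha$. Lemmas \ref{lead} and \ref{palpha} then give $p_\xi\neq0$ and $\deg p_\xi=\deg D\le\sum d_\alpha=\deg q$.
\end{proof}

\subsection{}
The first step here is Kostant's reduction to a simple root [Kos, 2.4.3], adapted to small $K$ types in [Lee, Theorem 5.8].

\begin{lemma}\label{simple}
If $\alpha$ is simple, then $p_\xi/p_\alpha$ is an $s_\alpha$ invariant polynomial.
\end{lemma}

\begin{proof}
Write $\fn=\fn^\alpha\oplus\fn_\alpha$, where $\fn^\alpha$ is the sum of the remaining positive root spaces. Since $\alpha$ is simple, $\fn^\alpha$ is a subalgebra normalized by $K_\alpha$, and $\delta=\rho-\rho_\alpha$ is fixed by $s_\alpha$. By PBW, $Y=Y_\alpha\oplus\fn^\alpha Y$. The projection $L:Y\to Y_\alpha$ is a $K_\alpha$ map, and the definition of $R_\nu$ gives $R_\nu=R^\alpha_{\nu+\delta}L$.

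Lemma \ref{gen}, applied to $L\hat F_i$, gives $s_\alpha$ invariant polynomials $b_{ij}$ with
\[ R_\nu\hat F_i=\sum_jb_{ij}(\nu+\delta)\,R^\alpha_{\nu+\delta}\hat F^\alpha_j. \]
Taking determinants, $p_\xi(\nu)=\det\bigl(b_{ij}(\nu+\delta)\bigr)\,p_\alpha(\nu+\delta)$ up to a nonzero constant. The first factor is $s_\alpha$ invariant. The second is $p_\alpha(\nu)$, because $\delta(h_\alpha)=0$.
\end{proof}

\begin{theorem}\label{divides}
$q$ divides $p_\xi$.
\end{theorem}

\begin{proof}
For simple $\alpha$, the reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$. So $q/p_\alpha$ is $s_\alpha$ invariant by Lemma \ref{palpha}. By Lemma \ref{simple}, the rational function
\[ \frac{p_\xi}{q}=\frac{p_\xi/p_\alpha}{q/p_\alpha} \]
is invariant under every simple reflection, and hence under $W$.

Suppose it is not a polynomial. Then it has a pole along a hyperplane on which some $\nu(h_\beta)$, $\beta\in\Phi^+$, is constant. Every element of $\Phi$ is conjugate to a simple root, so by invariance we may take $\beta=\alpha$ simple. But $p_\xi/p_\alpha$ is a polynomial, and $q/p_\alpha$ is a product of polynomials in coroots that are not proportional to $h_\alpha$. So there is no such pole.
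\end{proof}

\subsection{}
The two halves now combine.

\begin{proof}[Proof of Theorem 2]
By Theorem \ref{divides}, $p_\xi/q$ is a polynomial. By Theorem \ref{deg}, it is nonzero and has degree $0$.
\end{proof}

\section{Applications}

In this section $G$ is split. In 6.1 we compute the factors $p_\alpha$, and in 6.2 we prove Theorem 3.

\subsection{}
Fix $\alpha\in\Phi^+$, and put
\[ X_\pm=h_\alpha\mp i(e_\alpha-\theta e_\alpha)=h_\alpha\pm t_\alpha\mp2ie_\alpha. \]
Then $[t_\alpha,X_\pm]=\pm2X_\pm$, and the powers $X_\pm^l$ span $\cH_\alpha$. Each element of $\M$ either fixes $t_\alpha$ and $X_\pm$, or negates $t_\alpha$ and exchanges $X_+$ with $X_-$.

If $y\in Y_\alpha$ has $t_\alpha$ weight $b$, the second expression for $X_\pm$ gives $R^\alpha_\nu(X_\pm y)=(\nu(h_\alpha)+1\pm b)R^\alpha_\nu(y)$. Let $V_\tau^b$ be the weight space of weight $b$ in $V_\tau$. By induction on $l$,
\begin{equation}\label{sl2}
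R^\alpha_\nu(X_\pm^l\otimes v)=\prod_{j=0}^{l-1}\bigl(\nu(h_\alpha)+2j+1+b\bigr)\,v\qquad(v\in V_\tau^{\pm b}).
\end{equation}

An element of $E^{\M}$ commutes with $\exp(\pi it_\alpha)$, so it changes weights by even integers. For $l\ge1$ and $b\in\{r_\alpha,-r_\alpha\}$, let $E_{l,b}$ consist of the $T=T_++T_-\in E^{\M}$ such that $T_\pm$ maps weight $\pm(b+2l)$ to weight $\pm b$ and kills the other weight spaces. Then $E^{\M}$ is the direct sum of $E^{K_\alpha}$ and the spaces $E_{l,b}$.

Elements of $E^{K_\alpha}$ are constant covariants, and the rank one matrix is the identity on them. For $T\in E_{l,b}$, the element $X_+^l\otimes T_++X_-^l\otimes T_-$ lies in $(\cH_\alpha\otimes E)^{K_\alpha}$. The rank one matrix sends it to $T$ times the product in \eqref{sl2}. So this matrix is diagonal, and up to a nonzero constant
\begin{equation}\label{expl}
p_\alpha(\nu)=\prod_{l\ge1}\ \prod_{b\in\{\pm r_\alpha\}}\ \prod_{j=0}^{l-1}\bigl(\nu(h_\alpha)+2j+1+b\bigr)^{\dim E_{l,b}}.
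\end{equation}

\subsection{}
The $K$ type $\tau$ occurs once in $I_{P,\sigma,\nu}$, so $\symm(\cJ)\subset U(\fg)^K$ acts on it by scalars. Since $S(\fp)=\cH\cJ$, the module $Y^{\tau,\nu}$ is spanned by the image of $\cH\otimes V_\tau$. Consider the composite
\[ \cH\otimes V_\tau\to Y^{\tau,\nu}\to I_{P,\sigma,\nu}. \]
By Frobenius reciprocity, the map it induces on $\Hom_K(V_\xi,\,\cdot\,)$ is $P^\xi(\nu)$. So $\tau$ is cyclic if and only if $p_\xi(\nu)\ne0$ for all $\xi$, and in that case both arrows are bijective.

\begin{proof}[Proof of Theorem 3]
Part (1) follows as in [Lee] from a theorem of Wallach [RRG II, 11.3.2--3]. It states that the action of $U(\fg)^K$ on the $\tau$ isotypic component of any $(\fg,K)$ module factors through a surjection $U(\fg)^K\to S(\fa)^W$, and that in $I_{P,\sigma,\nu}$ the action is evaluation at $\nu$. An irreducible module $V$ containing $\tau$ is admissible, so $S(\fa)^W$ has an eigenvector in $\Hom_K(V_\tau,V)$. The eigenvalue is evaluation at some $\nu$, which we may choose with $\mathrm{Re}\,\nu$ dominant. Thus $V$ is a quotient of $Y^{\tau,\nu}$. The latter is generated by $\tau$ and contains it once, so it has a unique irreducible quotient.

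For (2), if the stated condition holds, then every $p_\xi(\nu)$ is nonzero by Theorem 2 and \eqref{expl}. Conversely, suppose $\nu(h_\alpha)+2j+1+b=0$ with $b=\pm r_\alpha$, and put $l=j+1$. By \eqref{sl2}, $R^\alpha_\nu$ kills the nonzero $K_\alpha$ module
\[ (X_+^l\otimes V_\tau^{b})\oplus(X_-^l\otimes V_\tau^{-b}). \]
An irreducible summand of this module occurs in some $K$ type $\xi$, by Frobenius reciprocity. For that $\xi$ we have $p_\alpha(\nu)=0$, and so $p_\xi(\nu)=0$.

Finally, if $\mathrm{Re}\,\nu=0$, then $I_{P,\sigma,\nu}$ is unitary, and hence a direct sum of irreducible modules. Exactly one summand contains $\tau$. So the module is irreducible if and only if $\tau$ is cyclic.
\end{proof}

\end{document}
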